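\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\bp}{\mathit{bp}}
\newcommand{\df}{\mathit{def}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Lagrangian isotopies and the homogenized\\ Poisson-bracket invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entov, Ganor and Membrez attached two invariants to a closed Lagrangian submanifold $L$. The deformation invariant $\df_L$ is defined by Lagrangian isotopies with linear flux, and the invariant $\bp_L$ by a variational problem for the Poisson bracket. They proved that $\bp_L\le\df_L$.

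We show that this inequality becomes an equality after homogenization: $\df_L(\alpha)=\lim_k k\,\bp_L(k\alpha)$ for every integral class $\alpha$ and every $L$, in every symplectic manifold of dimension other than four. The proof replaces an arbitrary isotopy with linear flux by the flow of a single circle-valued Hamiltonian.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares two invariants of Lagrangian submanifolds introduced by Entov, Ganor and Membrez \cite{EGM}.

Throughout, $(M^{2n},\omega)$ is a connected symplectic manifold without boundary, not necessarily compact, and $L\subset M$ is a closed connected Lagrangian submanifold. We write $\SP^1=\R/\Z$. A smooth map $\theta:L\to\SP^1$ represents a class $[\theta]$ in the integral cohomology $H^1(L)$. The signs are those of \cite{EGM}:
\[
i_{\sgrad G}\,\omega=-dG,\qquad \{F,G\}=dF(\sgrad G).
\]
The form on $T^*L$ is $dp\wedge dq$, and the isotopy through the graphs of $-t\,d\theta$ has flux $-t[\theta]$.

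The first invariant is the \emph{deformation invariant}. For $\alpha\in H^1(L;\R)$, the number $\df_L(\alpha)\in(0,+\infty]$ is the supremum of the durations $T$ of Lagrangian isotopies $\{L_t\}_{0\le t\le T}$, $L_0=L$, whose flux at each time $t$ is $-t\alpha$. It satisfies $\df_L(k\alpha)=\df_L(\alpha)/k$ for $k>0$.

The second is the \emph{Poisson-bracket invariant}. Represent $\alpha\in H^1(L)$ by a smooth map $f:L\to\SP^1$. Divide $\SP^1$ into closed arcs $\gamma_1,\dots,\gamma_4$, numbered counterclockwise, and let $X_0,Y_1,X_1,Y_0$ be their respective preimages. Then
\[
\frac1{\bp_L(\alpha)}=pb_4^+(X_0,X_1,Y_0,Y_1):=\inf_{F,G}\ \max_M\,\{F,G\},
\]
where $F,G\in C_c^\infty(M)$ satisfy $F|_{X_0}\le0$, $F|_{X_1}\ge1$, $G|_{Y_0}\le0$, $G|_{Y_1}\ge1$. The invariant $pb_4^+$ comes from \cite{BEP,EP}, where it is shown to govern the time-length of chords of autonomous Hamiltonians. In \cite{EGM} the map $f$ is a fibration. The extension to arbitrary maps is due to Ganor \cite{Ganor}. All our estimates hold for every choice of $f$ and of the arcs, so we omit these from the notation. In particular, our results apply to each version of $\bp_L$ considered in \cite{EGM}.

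The general relation between the two invariants \cite[Theorem 1.4]{EGM} is
\begin{equation}\label{eq-EGM}
\bp_L\le\df_L .
\end{equation}
Applied to multiples of $\alpha$, it gives a sequence of lower bounds $k\,\bp_L(k\alpha)\le\df_L(\alpha)$.

\begin{question}
Do these lower bounds determine $\df_L(\alpha)$?
\end{question}

We answer this outside one dimension.

\begin{thm}\label{thm-main}
Assume that $\dim M\ne4$. Then for every $L$ and every $\alpha\in H^1(L)$
\[
\lim_{k\to\infty}k\,\bp_L(k\alpha)=\df_L(\alpha).
\]
\end{thm}

The value $+\infty$ is allowed. For $\dim M=2$ the theorem follows from the computations in \cite[Section 2.2]{EGM}. The new case is $\dim M\ge6$.

The earlier equalities between the two invariants come from computing both in examples. In \cite{EGM} this is done for curves on surfaces and, in certain directions, for toric fibers. Shelukhin, Tonkonog and Vianna \cite{STV} studied $\df_L$ in the equivalent form of the star-shape. They bounded it from above using the Fukaya algebra, and computed it for certain tori in $\mathbb C^n$ and for monotone fibers of Gelfand--Cetlin fibrations. The closest general result is Ganor's subhomogeneity theorem \cite{Ganor}. It is stated for the uniform norm of the bracket, with the remark that the proofs also apply to $pb_4^+$, where it reads $\bp_L(\alpha)\le k\,\bp_L(k\alpha)$. These works do not give a general lower bound for Poisson-bracket invariants in terms of $\df_L$. Theorem~\ref{thm-main} gives one, with the sharp constant. Its proof uses no pseudo-holomorphic curves.

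Section~\ref{sec-results} contains a geometric form of the theorem, its consequences and some questions. Section~\ref{sec-ell} reduces everything to one prolongation statement, which is proved in Sections~\ref{sec-double}--\ref{sec-corrugation}.

\section{The main results}\label{sec-results}

\subsection{Autonomous Lagrangian isotopies}

Let $U\supset L$ be open and let $\Theta:U\to\SP^1$ be smooth, with $[\Theta|_L]=\alpha$. For as long as it is defined on $L$, the flow of $\sgrad\Theta$ moves $L$ with flux $-t\alpha$. Define the \emph{lifetime} $\ell_L(\alpha)\in(0,+\infty]$ as the supremum of those $T$ for which $U$ and $\Theta$ can be chosen so that all trajectories starting on $L$ exist in $U$ for time $T$. This number does not change under Hamiltonian isotopies of $L$.

\begin{prop}\label{prop-compare}
In every dimension, $\ell_L\le\bp_L\le\df_L$ on $H^1(L)$.
\end{prop}

For the proof see Section~\ref{subsec-compare}. Theorem~\ref{thm-main} is thus a consequence of the next result.

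\begin{thm}\label{thm-autonomous}
If $\dim M\ge6$, then for every $\alpha\in H^1(L)$
\[
\lim_{k\to\infty}k\,\ell_L(k\alpha)=\df_L(\alpha).
\]
\end{thm}

For the proof see Section~\ref{subsec-prolong}. Hence every $T<\df_L(\alpha)$ is the duration of an isotopy generated by one time-independent closed 1-form, defined on an open subset of $M$ and representing $\alpha$ on $L$.

\subsection{Consequences}

It is asked in \cite[Section 3]{EGM} whether \eqref{eq-EGM} is always an equality, and whether $\bp_L$ is homogeneous. Theorem~\ref{thm-main} shows that homogeneity is the only obstacle to equality.

\begin{cor}
Let $\dim M\ne4$. If $k\,\bp_L(k\alpha)=\bp_L(\alpha)$ for all $k\in\N$, then $\bp_L(\alpha)=\df_L(\alpha)$. \qed
\end{cor}

A Lagrangian isotopy with linear flux can be viewed as a path of symplectic forms whose classes in $H^2(M,L;\R)$ lie on a straight line. The forms themselves can be taken to lie on a straight line.

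\begin{cor}\label{cor-linear}
Let $\dim M\ne4$, $\alpha\in H^1(L)$ and $T<\df_L(\alpha)$. There are $F,G\in C_c^\infty(M)$ such that $dF\wedge dG=0$ near $L$, $[F\,dG|_L]=-\alpha$, and $\omega+t\,dF\wedge dG$ is symplectic for all $t\in[0,T]$.
\end{cor}

For the proof see Section~\ref{subsec-compare}. In dimension four we obtain a converse to \eqref{eq-EGM} after one stabilization.

\begin{cor}
Let $\dim M=4$. Let $\widehat L=L\times\SP^1\subset M\times T^*\SP^1$, and let $\hat\alpha$ be the pull-back of $\alpha\in H^1(L)$ to $\widehat L$. Then
\[
\df_L(\alpha)\le\df_{\widehat L}(\hat\alpha)=\lim_{k\to\infty}k\,\bp_{\widehat L}(k\hat\alpha).
\]
\end{cor}

\begin{proof}
Multiply an isotopy of $L$ by the zero section, and apply Theorem~\ref{thm-main} to $\widehat L$.
\end{proof}

\subsection{Discussion and open questions}

Here is the idea of the proof. The trace of a Lagrangian isotopy has dimension $n+1$, so it generically crosses itself along surfaces. Each sheet of the trace carries a circle-valued function that generates the motion. Let $c$ be the difference of these functions along a crossing. If $c$ takes values in $\frac1k\Z$, then modulo $1/k$ they are restrictions of one function defined near the trace, and the isotopy is autonomous.

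To arrange this, we move one sheet by the flow of a rapidly oscillating function of $c$. This flow shifts by nearly equal amounts the two times at which the isotopy passes through a crossing, so the Lagrangian submanifolds stay embedded. Unless $c\in\frac1k\Z$, the shift is large enough to push the crossing out of the time interval. The motion takes place near a large four-dimensional region, which we fold into a small neighborhood of the trace using two further dimensions.

This folding, and several general position arguments, require $n\ge3$. We have not settled the remaining case.

\begin{question}
Does Theorem~\ref{thm-main} hold when $\dim M=4$?
\end{question}

\section{The invariant $\ell_L$ and its properties}\label{sec-ell}

In a Weinstein neighborhood of $L$, we regard functions on $L$ as functions that are constant on the fibers.

\subsection{A description by Poisson brackets}

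Call $(U,\Theta,R)$ a \emph{$T$-triple for $\alpha$} if $U\supset L$ is open, $\Theta:U\to\SP^1$ satisfies $[\Theta|_L]=\alpha$, the smooth function $R:U\to[0,1]$ has compact support and equals $1$ near $L$, and
\[
\{\Theta,R\}\le 1/T .
\]
The next lemma uses the averaging argument of \cite{BEP}. Brackets between functions and closed 1-forms were studied in \cite{Polt}.

\begin{lemma}\label{lem-triple}
(A) If $0<T<\ell_L(\alpha)$, there is a $T$-triple for $\alpha$. The germ of $\Theta$ along $L$ can be prescribed arbitrarily in the class $\alpha$.

(B) For any $T$-triple, the trajectories of $\sgrad\Theta$ starting on $L$ exist for all times in $[0,T)$. In particular, $\ell_L(\alpha)\ge T$.
\end{lemma}

\begin{proof}
(A) Take $\Theta$ whose trajectories from $L$ exist for time $T$. Choose compactly supported $\chi,\chi_1:U\to[0,1]$ with $\chi=1$ near the union of these trajectories and $\chi_1=1$ on $\supp\chi$. Let $g^t$ be the flow of $\chi_1\sgrad\Theta$ and put
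\[
R=\frac1T\int_0^T\chi\circ g^t\,dt .
\]
Then $R=1$ near $L$, and $R$ has compact support in $\{\chi_1>0\}$. Moreover,
\[
\chi_1\{\Theta,R\}=\frac{\chi-\chi\circ g^T}{T}\le\frac{\chi_1}{T}.
\]
Two germs in the class $\alpha$ differ by a real-valued function. Adding a cut-off of this function to $\Theta$, supported where $R=1$, does not change the bracket.

(B) Along such a trajectory $R\ge1-t/T$, so it stays in the compact set $\supp R$.
\end{proof}

\subsection{Comparison with $\bp_L$ and $\df_L$}\label{subsec-compare}

\begin{proof}[Proof of Proposition~\ref{prop-compare}]
Let $T<\ell_L(\alpha)$ and $\eta>0$. Choose a smooth map $b:\SP^1\to\partial[0,1]^2$ which takes four consecutive arcs $\gamma_1',\dots,\gamma_4'$ monotonically onto the left, top, right and bottom sides. The function $-\det(b,b')$ vanishes on $\gamma_1'\cup\gamma_4'$ and equals $|b'|$ on $\gamma_2'\cup\gamma_3'$. Taking $\gamma_1',\gamma_4'$ short, we can arrange that $0\le-\det(b,b')\le2(1+\eta)$.

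Take a $T$-triple with $\Theta|_L=g\circ f$, where $g$ is an orientation-preserving diffeomorphism of $\SP^1$ with $g(\gamma_i)=\gamma_i'$. Choose a smooth function $r\ge0$ with $r=0$ near $0$, $r(1)=1$ and $0\le(r^2)'\le1+\eta$. The pair $(F,G)=r(R)\,b(\Theta)$, extended by zero, satisfies the constraints defining $pb_4^+$, and
\[
\{F,G\}=-\tfrac12\det(b,b')\,(r^2)'(R)\,\{\Theta,R\}\le(1+\eta)^2/T .
\]
Hence $\ell_L\le\bp_L$.

The second inequality is \eqref{eq-EGM}. We recall its proof from \cite{EGM}, to show that $f$ need not be a fibration. By \cite{BEP,EP}, the infimum defining $pb_4^+$ is unchanged if the four constraints are required to be equalities near the respective sets. For such a pair, $dF\wedge dG=0$ near $L$ and $[F\,dG|_L]=-\alpha$. Since
\[
(\omega+t\,dF\wedge dG)^n=(1-t\{F,G\})\,\omega^n,
\]
these forms are symplectic for $0\le t<1/\max\{F,G\}$. Moser's method turns them into a Lagrangian isotopy of $L$ with flux $-t\alpha$.
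\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-linear}]
By Theorem~\ref{thm-main}, for large $k$ there is a pair as in the last paragraph, for the class $k\alpha$, with $\max\{F,G\}<k/T$. Replace $F$ by $F/k$.
\end{proof}

\subsection{Homogenization}

\begin{lemma}\label{lem-limit}
The sequence $k\,\ell_L(k\alpha)$ converges to $\bar\ell_L(\alpha):=\sup_k k\,\ell_L(k\alpha)$.
\end{lemma}

\begin{proof}
Suppose $0<T<k_0\,\ell_L(k_0\alpha)$, and let $f$ represent $\alpha$. Choose a short closed arc $I$ and degree-one maps $g_0,g_1:\SP^1\to\SP^1$ such that $g_0$ is constant near $I$ and $g_1=0$ outside $I$. Take a $(T/k_0)$-triple for $k_0\alpha$ with $\Theta=k_0\,g_0\circ f$ and $R=1$ on a tube $\{|p|\le2r\}$.

Put $\Theta'=g_1\circ f$ on $\{|p|<r\}$ and $\Theta'=0$ elsewhere. This function is smooth outside the compact set $Z=\{|p|=r,\ f\in I\}$. Let $\chi$ be a cut-off function equal to $1$ near $Z$ and supported in the part of $\{0<|p|<2r\}$ where $\Theta$ is locally constant. Write $k=mk_0+i$ with $0\le i<k_0$. On $U\setminus Z$ we have
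\[
\{m\Theta+i\Theta',R-\chi\}=m\{\Theta,R\}-i\{\Theta',\chi\}.
\]
The two terms have disjoint supports. The first is at most $k/T$, and the second is bounded independently of $k$. For large $k$ we obtain a $(T/k)$-triple for $k\alpha$, so $k\,\ell_L(k\alpha)\ge T$.
\end{proof}

\subsection{Prolongation}\label{subsec-prolong}

\begin{prop}\label{prop-prolong}
Let $n\ge3$, let $\theta:L\to\SP^1$ be smooth, and let $0<T<\ell_L([\theta])$. Suppose that a fiberwise convex Weinstein neighborhood of $L$ contains the graph $L^\eps$ of $\eps\,d\theta$, where $\eps>0$. Then for all sufficiently large $k$
\[
k\,\ell_{L^\eps}(k[\theta])\ge T+\eps .
\]
\end{prop}

The point is that $\eps$ is limited only by the Weinstein neighborhood, however complicated the flow of duration $T$ may be.

\begin{proof}[Proof of Theorem~\ref{thm-autonomous}]
Let $\{L_t\}_{0\le t\le T}$ have flux $-t\alpha$, and let $\theta$ represent $\alpha$. By compactness there is $\eps_0>0$ with the following property. If $0<t'-t\le\eps_0$, a fiberwise convex Weinstein neighborhood of $L_{t'}$ contains the graph of $(t'-t)\,d\theta$, and contains $L_t$ as the graph of a cohomologous form. These two graphs are Hamiltonian isotopic.

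For any $k_0\in\N$, apply Proposition~\ref{prop-prolong} to $L_{t'}$, the map $k_0\theta$ and $\eps=(t'-t)/k_0$. It gives $\bar\ell_{L_t}(\alpha)\ge k_0\,\ell_{L_{t'}}(k_0\alpha)+t'-t$. Hence
\[
\bar\ell_{L_t}(\alpha)\ge\bar\ell_{L_{t'}}(\alpha)+t'-t .
\]
Finitely many such steps give $\bar\ell_L(\alpha)\ge T$, and so $\bar\ell_L(\alpha)\ge\df_L(\alpha)$. Proposition~\ref{prop-compare} and Lemma~\ref{lem-limit} complete the proof.
\end{proof}

The rest of the paper proves Proposition~\ref{prop-prolong}.

\section{Double points of the trace -- proofs}\label{sec-double}

\subsection{The trace in general position}

Choose $\eps'>\eps$ such that the graph of $\eps'd\theta$ lies in the given Weinstein neighborhood. Choose $T<T''<T'<\ell_L([\theta])$, and then $\kappa,\eta>0$ with
\begin{equation}\label{eq-margins}
(1+\kappa)\eps+2\eta<\eps',\qquad(1+\kappa)T+2\eta<T''.
\end{equation}
Put $J=[-\eps',T']$ and $J_0=[-\eps,T]$. By Lemma~\ref{lem-triple} there is a circle-valued $\Theta$, equal to $\theta$ near $L$, whose flow $\varphi^s$ is defined on $L$ for a time greater than $T'$.

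The flow of $\theta$ on $T^*L$ is the translation by $-s\,d\theta$. Let
\[
K=\{-s\,d\theta_x:\ x\in L,\ s\in J\}\subset T^*L,
\]
and let $K_-$ and $K_+$ be its parts with $s\le0$ and $s\ge0$. Define a symplectic immersion $j$ of a neighborhood of $K$ into $M$ as follows. Near $K_-$ it is the Weinstein embedding. Near $K_+$ it is given by $j(z-s\,d\theta)=\varphi^s(z)$ for $z$ close to the zero section.

We will precompose $j$ with several $C^\infty$-small Hamiltonian diffeomorphisms. This keeps $j$ injective on $K_-$, and changes $j(L^\eps)$ only by a Hamiltonian isotopy. All objects below extend slightly beyond the ends of $J$, and words such as ``surface'' and ``transverse'' refer to these extensions.

The part $K^*$ of $K$ where $d\theta_x\ne0$ is a coisotropic $(n+1)$-manifold, parametrized by $(x,s)$, with
\[
\omega|_{K^*}=d\theta\wedge ds .
\]
Its characteristic distribution is $\ker d\theta\cap\ker ds$.

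A \emph{double pair} consists of distinct points $z_1,z_2\in K$ with $j(z_1)=j(z_2)$. Both lie in $K^*$, because $j$ is injective on $K_-$ and the critical points of $\theta$ on $L$ are fixed by $\varphi^s$. Write $\theta_i=\theta(z_i)$ and $s_i=s(z_i)$. Then $s_1\ne s_2$, and we number the points so that $s_1<s_2$. The set $\Sigma$ of double pairs is compact, since $j$ is locally injective. Injectivity on $K_-$ and conservation of $\Theta$ give
\begin{equation}\label{eq-order}
s_2>0,\qquad\text{and}\qquad \theta_1=\theta_2\ \text{ whenever }s_1\ge0 .
\end{equation}

The images of neighborhoods of $z_1$ and $z_2$ in $K$ are called the first and the second \emph{sheet}. Denote their tangent spaces by $T_1,T_2$. Where they are transverse, $\Sigma$ is a surface with tangent space $T_1\cap T_2$. A point of this surface is a \emph{tangency} if $d\theta_1$ and $d\theta_2$ are non-zero on $T\Sigma$ and have the same kernel $\R\xi$.

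\begin{lemma}\label{lem-tangency}
At a tangency, $ds_1(\xi)\ne0$ and $ds_2(\xi)\ne0$.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $d\theta_1\wedge ds_1=d\theta_2\wedge ds_2$, so $ds_1(\xi)\,d\theta_1=ds_2(\xi)\,d\theta_2$. If one coefficient vanished, both would. Then $\xi$ would lie in $T_1^\omega\cap T_2^\omega=(T_1+T_2)^\omega=0$.
\end{proof}

Thus near a tangency both $(\theta_1,s_1)$ and $(\theta_2,s_2)$ are Darboux coordinates on $\Sigma$. Consider a Hamiltonian supported near $z_i$ whose restriction to $K$, on a smaller neighborhood of $z_i$, depends only on $(\theta,s)$. There its flow is tangent to $K$ and covers a Hamiltonian flow of the $(\theta,s)$-plane. Precomposing $j$ with this flow leaves the two sheets locally unchanged as sets, and changes $(\theta_i,s_i)$ by an arbitrary small Hamiltonian map. We call this a \emph{relabelling}.

Every submersion germ on the plane is a Darboux coordinate. So relabellings realize all small variations of any finite jet of $\theta_i$ at a tangency.

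\begin{lemma}\label{lem-generic}
After arbitrarily small changes of $\Theta$ and $j$, which preserve the properties above, the following hold.
\begin{enumerate}
\item[(G1)] The sheets are transverse at every double pair.
\item[(G2)] The map $j|_K$ has finitely many triple points.
\item[(G3)] At each tangency with $s_1<0$, the level curves of $\theta_1$ and $\theta_2$ have contact of finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
First vary $\Theta$, keeping it fixed on a tube around $L$ that is smaller than a tube on which $\Theta=\theta$. Between two visits to $L$, a non-constant trajectory leaves the larger tube. Consider a piece of trajectory which is embedded, or which goes once around a closed orbit. A change of $\Theta$ in a small flow box, met once by this piece, moves its subsequent part in any direction tangent to the level of $\Theta$, modulo the flow direction. The levels of $\Theta$ are transverse to $L$ at the non-critical points of $\theta$. Parametric transversality therefore applies to each of the following conditions in turn.

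Closing up imposes $2n-1$ conditions on the $n+1$ parameters $(x,s)$. As $n\ge3$, generically no non-constant closed orbit meets $L$. Next, the map $(x,s)\mapsto\varphi^s(x)$, for $s>0$ and $d\theta_x\ne0$, is generically transverse to $L$. Finally, three visits to $L$ impose $2n$ conditions on $n+2$ parameters, so generically they do not occur. Thus $j|_{K_+}$ has transverse double points and no triple points.

Now precompose $j$ with small Hamiltonian diffeomorphisms generated by functions that vanish to infinite order on $K_+$. They are unrestricted near each point of $K\setminus K_+$, and each remaining double or triple point involves exactly one such point. Transversality gives (G1). It also gives (G2), since the triple points form a compact set of expected dimension $3-n\le0$. At a tangency, the vanishing of the first three derivatives of $\theta_1$ along a level curve of $\theta_2$ has codimension three. Relabellings and jet transversality exclude it on the surface $\{s_1<0\}$. This gives (G3).
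\end{proof}

\subsection{Trajectories through the double points}

We will discard a set of levels of $\theta$. Below, $O\subset\SP^1$ is a non-empty finite union of open intervals, of total length less than $\kappa/(1+\kappa)$. We enlarge it several times while keeping this bound. Put
\[
K_O=K\cap\{\theta\notin O\},\qquad \Sigma_O=\Sigma\cap\{\theta_1,\theta_2\notin O\},
\]
and let $D_O\subset K$ be the set of points that occur in pairs from $\Sigma_O$.

To begin with, let $O$ contain the critical values of $\theta$ on $L$, the critical values of $\theta_1$ and $\theta_2$ on $\Sigma$, and the values of $\theta$ at the preimages of triple points. By Sard's theorem these form a compact set of measure zero. Now $D_O$ is a compact subset of an embedded surface $D\subset K^*$ of double points. Each point of $D$ has a unique partner, and we denote by $\theta'$ the value of $\theta$ at the partner. Both $\theta$ and $\theta'$ are submersions on $D$.

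A \emph{time field} is a vector field $V$ on $K_O$ with $d\theta(V)=0$ and $ds(V)=1$. It is \emph{clean} if it is not tangent to $D$ at any point of $D_O$, and each of its trajectories meets $D_O$ at most once. A clean field remains clean when $O$ is enlarged.

\begin{lemma}\label{lem-clean}
After adding to $O$ a small neighborhood of a finite set, there is a clean time field.
\end{lemma}

\begin{proof}
Fix $\theta_0\notin O$. Let $\cF\subset L$ be the level $\{\theta=\theta_0\}$, which has dimension $n-1\ge2$. Over a short interval $I$ around $\theta_0$, identify $K$ with $I\times\cF\times J$. We change this identification by diffeomorphisms preserving $\theta$ and $s$, and then take $V=\partial_s$.

Choose a compact curve $C\subset D\cap\{\theta=\theta_0\}$, possibly disconnected, which contains $D_O\cap\{\theta=\theta_0\}$ in its interior. By Lemma~\ref{lem-tangency}, the critical set of $\theta'|_C$ lies in finitely many disjoint closed arcs on which $ds\ne0$. By isotopy extension in $\cF$, with $s$ as the parameter, we can make these arcs parallel to $J$ and lying over distinct points. Tilt them slightly, so that they project to disjoint embedded arcs in $\cF$.

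After a further small generic change, the projection $C\to\cF$ is an immersion whose only multiple points are finitely many transverse crossings of interior points. (There are none if $n\ge4$.) The projection is still injective on the union of the chosen arcs. So each crossing consists of points $z,\tilde z\in C$ such that $z$ is a regular point of $\theta'|_C$.

For $\theta$ near $\theta_0$, continue $z$ to the point $z(\theta)\in D$ on the level $\theta$ that has the same value of $\theta'$. Continue $\tilde z$ in any smooth way to $\tilde z(\theta)\in D$ on the level $\theta$. A change of the identification near $\tilde z$, trivial at $\theta_0$, gives $z(\theta)$ and $\tilde z(\theta)$ the same projection. Do this at every crossing. For $I$ short enough, transversality shows that there are no other crossings over $I$. Thus every crossing over $I$ involves one of finitely many values of $\theta'$.

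Subdivide $\SP^1\setminus O$ into finitely many intervals, each contained in such an $I$. Add to $O$ small neighborhoods of the division points and of all these values of $\theta'$.
\end{proof}

For a time field $V$ and a double pair, write $V_i=j_*V(z_i)$.

\begin{lemma}\label{lem-commute}
After a further enlargement of $O$, the following hold.

(A) There is a clean time field with $\omega(V_1,V_2)=0$ on $\Sigma_O$.

(B) Suppose a component of $\Sigma_O$ contains a pair with $s_1\ge-(1+\kappa)\eps$ and $s_2\le(1+\kappa)T$. Then $s_1>-\eps'+\eta$ on this component, and $s_1>0$ at all its points with $s_2\ge T''$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of a fiber of $(\theta_1,\theta_2):\Sigma_O\to\SP^1\times\SP^1$. By Lemma~\ref{lem-tangency}, $Z$ is a point or an arc of tangencies. By (G3), such an arc lies in $\{s_1\ge0\}$. There the level curves of $\theta_1$ are trajectories of $\varphi^s$, so $s_2-s_1$ is constant on the arc.

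Take a clean field $V$. At a point of $Z$, the vectors in $T_1$ with $d\theta=0$ and $ds=1$ form an affine space $A$ of dimension $n-1\ge2$, modelled on $T_1^\omega$. At most one vector of $A$ lies in $T\Sigma$. Since $V_2\notin T_1$, the equation $\omega(\cdot,V_2)=0$ defines a hyperplane $A_0\subset A$.

Along $Z$, the section $V_1$ can be deformed in $A\setminus T\Sigma$ to a section of $A_0$. This is clear if $Z$ is a point. If $Z$ is an arc, the excluded vector is $\xi/ds_1(\xi)$, which lies in $A_0$ at every point. Then $A\setminus T\Sigma$ is a bundle over an interval with connected fiber, and $A_0\setminus T\Sigma$ has a section, which proves the claim.

The deformation extends to a neighborhood $N_Z$ of $Z$ in $\Sigma$. If $Z$ is a point, shrink $N_Z$ so that $s_1$ and $s_2$ each vary by less than $\eta$ on it. If $Z$ is an arc, shrink it so that $s_1>-\eta$ and $s_2-s_1$ varies by less than $\eta$.

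Now enlarge $O$ so that the components of its complement are very short. Then each component of the new $\Sigma_O$ lies in one of the sets $N_Z$. Indeed, a Hausdorff limit of connected sets whose images in $\SP^1\times\SP^1$ shrink to a point is contained in some $Z$. Part (B) follows from the choice of $N_Z$ and \eqref{eq-margins}.

For (A), split $\Sigma_O$ into finitely many disjoint compact pieces, each contained in one $N_Z$. Let $V^\lambda$, $0\le\lambda\le1$, be the deformation of $V_1$ over one piece. Choose a $\lambda$-dependent vector field on $K$, tangent to the characteristics and supported near the points $z_1$ of this piece. We require that it vanish on $D$ and that its derivative in the direction $V^\lambda$ at these points be $\partial_\lambda V^\lambda$. This is possible because $V^\lambda\notin TD$. Its flow preserves $\theta$ and $s$, fixes $D$ pointwise, and takes $V^0$ to $V^1$. Pushing $V$ forward by these flows keeps it clean and proves (A).
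\end{proof}

\subsection{Stopping the flow on the discarded levels}

The set $O$ is now fixed. By the bound on its length, there is a smooth degree-one map $h:\SP^1\to\SP^1$ with $0\le h'\le1+\kappa$, such that $h'>0$ exactly on the interior of $\SP^1\setminus O$. Put
\[
\vartheta=h\circ\theta,\qquad \hK=\{-t\,d\vartheta_x:\ x\in L,\ t\in J_0\}\subset K .
\]
The graphs of $\eps\,d\theta$ and $\eps\,d\vartheta$ are joined by an exact isotopy inside $K_-$. So the image under $j$ of the slice $t=-\eps$ of $\hK$ is Hamiltonian isotopic to $L^\eps$.

Where $h'(\theta)>0$, put $t=s/h'(\theta)$, so that $\omega|_K=d\vartheta\wedge dt$. Let $\Sigma^+\subset\Sigma_O$ be the set where $h'(\theta_1)$ and $h'(\theta_2)$ are both positive. On it we have functions $\vartheta_i$ and $t_i$, and we set
\[
\tau=t_2-t_1 .
\]

\begin{lemma}\label{lem-proper}
The function $\tau$ is positive on $\Sigma^+$, and its sublevel sets are compact. All double pairs of $\hK\cup\{z\in K: h'(\theta(z))>0\}$ belong to $\Sigma^+$.
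\end{lemma}

\begin{proof}
By \eqref{eq-order},
\[
\tau=\frac{s_2-s_1}{h'(\theta_2)}\quad\text{if }s_1\ge0,\qquad
\tau=\frac{|s_1|}{h'(\theta_1)}+\frac{s_2}{h'(\theta_2)}\quad\text{if }s_1<0 .
\]
Both $s_2$ and $s_2-s_1$ are bounded away from zero on $\Sigma$. So $\tau>0$, and an upper bound on $\tau$ keeps $h'(\theta_2)$ away from zero. If $h'(\theta_1)\to0$ along a convergent sequence with bounded $\tau$, then $s_1\ge0$ in the limit. Then $\theta_1=\theta_2$ in the limit, a contradiction.

A point of $\hK\cap K^*$ with $h'(\theta)=0$ has $s=0$. By \eqref{eq-order}, its partner would have $h'(\theta)=0$ and $s>0$, and so would lie in neither of the two sets.
\end{proof}

\begin{prop}\label{prop-S}
After small changes of $j$ and $V$, there is a compact surface with corners $S\subset\Sigma^+$, with $\partial S=\partial_\tau S\cup\partial_cS$, such that the following hold.
\begin{enumerate}
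\item[(S1)] All double pairs of $\hK$ lie in the interior of $S$. We have $\tau>0$ on $S$ and $\tau>T+\eps$ on $\partial_\tau S$.
\item[(S2)] The functions $\vartheta_1,\vartheta_2$ have real lifts on $S$ such that $c:=\vartheta_2-\vartheta_1$ vanishes on $\partial_cS$ with positive inward derivative. Also $t_2>T$ on $\partial_cS$.
\item[(S3)] The functions $\vartheta_1,\vartheta_2$ are submersions on $S$, and their level curves have contact of finite order everywhere.
\item[(S4)] The trajectories of $V$ through the points $z_1$, respectively $z_2$, of $S$ form disjoint embedded copies $\Pi_1,\Pi_2\subset K$ of $S\times J$. All double pairs of $\hK\cup\Pi_1\cup\Pi_2$ belong to $S$. Near $S$ we have $\omega(V_1,V_2)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The double pairs of $\hK$ form a compact subset of $\Sigma^+$, so they lie in finitely many components. Let $S$ be the part of these components where $\tau\le\tau_0$ and $s_2\le T''$, for a generic $\tau_0>T+\eps$. By Lemmas~\ref{lem-commute}(B) and \ref{lem-proper}, $S$ is compact and stays away from the ends of $J$. Near the points of $S$ with $s_2=T''$ we have $s_1>0$. There $\theta_1=\theta_2$, and $(\theta_2,s_2)$ are coordinates by Lemma~\ref{lem-tangency}. So $S$ is a surface with corners, bounded by $\partial_\tau S=\{\tau=\tau_0\}$ and $\partial_cS=\{s_2=T''\}$.

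Properties (S1) and (S4) follow from Lemmas~\ref{lem-commute}(A) and \ref{lem-proper}. On $\partial_cS$ we have $t_2>T$ by \eqref{eq-margins}. Lift $h$ to $\R$ on each component of $\SP^1\setminus O$. This gives real lifts of the $\vartheta_i$, with $c=0$ near $\partial_cS$.

Relabel the second sheet near $\partial_cS$ by a small multiple of the Hamiltonian $(s-T'')^2$. With the right sign, this gives $\theta_2-\theta_1=\nu(T''-s_2)$ there, where $\nu>0$. This is (S2). A much smaller generic perturbation then gives (S3), as in the proof of (G3). We replace $\partial_cS$ by the nearby regular zero set of $c$, so (S2) persists.

Properties (S1) and (S4) are stable under these perturbations, except for the equation $\omega(V_1,V_2)=0$. Since $\omega(\cdot,V_2)$ does not vanish on $T_1^\omega$, a small change of $V$ near the points $z_1$ restores it.
\end{proof}

The last perturbations may destroy \eqref{eq-order}, which is not used again.

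\section{A large chart around the double points -- proofs}\label{sec-chart}

From now on we identify $S$ with its image in $M$.

\subsection{The model}

Along the $i$-th sheet put $W_i=h'(\theta)\,j_*V$. Then $dt(W_i)=1$, and the covector $-i_{W_i}\omega$ restricts to $d\vartheta$ on the sheet. Hence $\vartheta$ extends from this sheet to a function $\vartheta_i$, defined near $j(\Pi_i)$, with $\sgrad\vartheta_i=W_i$ along the sheet. This condition prescribes only the 1-jet of $\vartheta_i$ along the sheet.

We can choose the extensions so that $\{\vartheta_1,\vartheta_2\}=0$ near $S$. First choose $\vartheta_2$ to be constant, near $S$, along the trajectories of $W_1$ in the first sheet. This is compatible with its prescribed 1-jet, because the sheets are transverse and $\omega(W_1,W_2)=0$ along their intersection. Now $\sgrad\vartheta_2$ is nowhere tangent to the first sheet near $S$, and the prescribed 1-jet of $\vartheta_1$ annihilates it. Extend $\vartheta_1$, with this 1-jet, to a hypersurface which contains the first sheet and is transverse to $\sgrad\vartheta_2$. Then extend it to be constant along the flow of $\vartheta_2$.

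In the $i$-th sheet choose a hypersurface $B_i$ that contains the double surface near $S$ and is transverse to $W_i$. Since the sheets are transverse, $B_1\cup B_2$ lies in a submanifold $B\subset M$ of codimension two that is transverse to the span of $W_1,W_2$. We regard $B$ as a germ along $S$ and shrink it when needed.

The two commuting flows identify a neighborhood of $B$ in $M$ with a neighborhood of $B\times\{0\}$ in $B\times\R^2$, with coordinates $(b,u_1,u_2)$. Extend the symplectic form to all of $B\times\R^2$ by translation invariance. Then $\vartheta_1$, $\vartheta_2$ and $c=\vartheta_2-\vartheta_1$ depend only on $b$, and
\[
\sgrad\vartheta_i=\partial_{u_i}.
\]
Extend $t|_{B_i}$ to a smooth function $t_i$ on $B$, and put $\tau=t_2-t_1$. The two sheets of $\hK$ correspond to
\begin{align*}
K_1&=\{(b,u_1,0):\ b\in B_1,\ t_1(b)+u_1\in J_0\},\\
K_2&=\{(b,0,u_2):\ b\in B_2,\ t_2(b)+u_2\in J_0\}.
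\end{align*}
On $K_i$ we have $\vartheta=\vartheta_i$ and $t=t_i(b)+u_i$.

For $b\in S$, the two trajectories through $b$ in $\Pi_1$ and $\Pi_2$ correspond to a segment of each coordinate axis of $\R^2$, both containing $0$. Extend the endpoints of these segments continuously to $B$. We obtain a closed set $\cX\subset B\times\R^2$, whose fibers are crosses, which contains $K_1\cup K_2$.

Following the flows of $\vartheta_1$ and $\vartheta_2$ along $j(\Pi_1)$ and $j(\Pi_2)$ extends our identification to a symplectic immersion $\Phi$ of a neighborhood $N$ of $\cX$ into $M$. By (S4), it is injective on the part of $\cX$ over $S$. After shrinking $B$ and $N$, it is therefore an embedding, and (S4) also gives:
\begin{itemize}
\item[$(*)$] The part of $\hK$ that $j$ maps into the image of $\Phi$ is identified by $\Phi^{-1}\circ j$ with the disjoint union of $K_1$ and $K_2$.
\end{itemize}

\begin{prop}\label{prop-chart}
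Let $Q\subset\R^2$ be any closed square centered at $0$ that contains the crosses in its interior. After shrinking $B$, there is a symplectic embedding of $B\times Q$ into $M$ which agrees with $\Phi$ near $\cX$ and has property $(*)$.
\end{prop}

\subsection{Flexibility in positive codimension}

The next lemma is an instance of Gromov's flexibility of symplectic embeddings in positive codimension. See \cite[Section 3.4.2]{Gromov} and \cite[Chapter 12]{EM}, and compare the quantitative results in \cite{BO}. We include a proof of the version we need.

\begin{lemma}\label{lem-flex}
Let $Y$ be a properly embedded symplectic submanifold, of positive dimension and codimension, in a symplectic manifold $W$. Let $r$ be the time-one map of a compactly supported smooth isotopy of $Y$. Then $r$ is a uniform limit of restrictions to $Y$ of compactly supported Hamiltonian diffeomorphisms of $W$.
\end{lemma}

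\begin{proof}
Such limits are closed under composition, since the approximating maps are uniformly continuous. By fragmentation we may assume that $r$ is $C^1$-small and supported in a small Darboux cube. Replacing the coordinates by the components of $r$ one at a time, we may further assume that $r$ adds a compactly supported function $a$ to a single coordinate. Let $r_\lambda$ add $\lambda a$. Then
\[
r_\lambda^*\omega=\omega+\lambda\,da\wedge d\tilde a,
\]
where $\tilde a$ has compact support in the cube and, near $\supp a$, equals the conjugate coordinate up to sign.

A neighborhood of the cube in $W$ is its symplectic product with a small polydisk. A disk of any size has an area-preserving immersion $\iota$ into the first factor of this polydisk with $\iota(0)=0$: squeeze it into a thin strip, wind the strip around a small annulus, and translate. The two families
\[
y\mapsto\bigl(y,\ \iota(0,\lambda\tilde a(y))\bigr),\qquad
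y\mapsto\bigl(r_\lambda(y),\ \iota(-\lambda a(y),\tilde a(y))\bigr),\qquad 0\le\lambda\le1,
\]
taken in succession, form a path of symplectic embeddings of $Y$ starting at the inclusion. The path is constant outside a compact subset of the cube. The cube has no compactly supported first cohomology, so the path extends to a compactly supported Hamiltonian isotopy of $W$. Its endpoint differs from $r$ by at most the size of the polydisk.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-chart}}

It suffices to find a compactly supported Hamiltonian diffeomorphism $g$ of $(B\times\R^2)\setminus\cX$, extended by the identity, with $g(S\times Q)\subset N$. The required embedding is then $\Phi\circ g$, on a smaller $B$.

Locally on the double surface, let $\xi$ be a non-vanishing vector field tangent to the levels of $\vartheta_1$. Put $S_0=S$ and
\[
S_m=S\cap\{\xi\vartheta_2=\dots=\xi^m\vartheta_2=0\}.
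\]
These compact sets do not depend on $\xi$, and by (S3) they are empty for large $m$.

Near each point of $S_m\setminus S_{m+1}$, the set $S_m$ lies in a disk $P\subset B$ on which $(\vartheta_1,\vartheta_2)$ are coordinates. For $m=0$ take a piece of the double surface. For $m\ge1$ the set lies in the regular curve $\{\xi^m\vartheta_2=0\}$, which is parametrized by $\vartheta_1$. This curve extends to such a disk because $(\vartheta_1,\vartheta_2)$ is a submersion on $B$.

The form $\omega-\sum_i d\vartheta_i\wedge du_i$ is pulled back from $B$. Hence $P\times\R^2$ is a symplectic submanifold, of codimension $2n-4>0$.

We proceed by descending induction on $m$. At each stage we have an open set $N'=g^{-1}(N)\supset\cX$, with $g$ of the required kind. Suppose that $S_{m+1}\times Q\subset N'$. Then
\[
S_m=A\cup C_1\cup\dots\cup C_l,
\]
where all the sets are compact, $A\times Q\subset N'$, and each $C_i$ lies in an open set $B^i\subset B$ with the following property: $S_m\cap B^i$ is contained in a disk $P_i$ as above, properly embedded in $B^i$. We show how to replace $A$ by $A\cup C_1$.

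The fibers of $\cX$ are star-shaped about $0$. So $N'$ contains an open neighborhood $N''$ of $\cX$ with star-shaped fibers. On $Y=(P_1\times\R^2)\setminus\cX$ choose a compactly supported function $\chi\ge0$ equal to $1$ on $(C_1\times Q)\setminus N''$. Let $r$ be the flow of $-\chi\,(u_1\partial_{u_1}+u_2\partial_{u_2})$ for a long time. Then $r$ maps each square $\{b\}\times Q$ into itself, and maps $C_1\times Q$ into $N''$.

Apply Lemma~\ref{lem-flex} in $W=(B^1\times\R^2)\setminus\cX$. The part of $S_m\times Q$ in $W$ lies in $Y$. So a close enough Hamiltonian approximation $g_1$ of $r$ maps the compact set $(A\cup C_1)\times Q$ into $N'$. Replace $N'$ by $g_1^{-1}(N')$, and repeat with $C_2,\dots,C_l$. This completes the inductive step, and $m=0$ gives the proposition. \qed

\section{Corrugating the trace -- proofs}\label{sec-corrugation}

\subsection{Two planar curves}

On the plane with coordinates $(y,w)$, consider the flows $\dot y=-H_w$, $\dot w=H_y$.

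\begin{lemma}\label{lem-waves}
For every $\Lambda>0$ there are time-dependent Hamiltonians $H,H^+$, bounded together with their first derivatives and vanishing for $|w|\ge3\Lambda$, such that:
\begin{enumerate}
\item[(i)] $H^+=0$ for $y\le0$, and $H^+=H$ for $y\ge1$;
\item[(ii)] if $\Gamma,\Gamma^+$ are the images of $\{w=0\}$ under their time-one maps, then $y\in\Z$ at all points of $\Gamma$ with $|w|<\Lambda$, and at all points of $\Gamma^+$ with $-\Lambda<w<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(y)$ be a 2-periodic sawtooth function with slopes $\pm2\Lambda$ and minimum $0$ at the even integers. Round its corners very close to the integers, so that $f''\ne0$ wherever $|f'|<2\Lambda$. The flow of $f$, cut off for $|w|>\frac52\Lambda$, takes the axis to the curve $w=f'(y)$.

Near an integer $m$, and for $|w|\le\frac32\Lambda$, this curve is $y=m+g_m(w)$ with $g_m$ uniformly small. Choose a $C^1$-small function $G_m(w)$, supported in $\{|w|<\frac32\Lambda\}$ and depending only on the parity of $m$, with $G_m'=g_m$ on $[-\Lambda,\Lambda]$. Now apply the flows of the $G_m$, each cut off in the region $\frac18<|y-m|<\frac14$. They make these pieces of the curve vertical over $[-\Lambda,\Lambda]$. The concatenation of the two stages defines $H$.

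For $H^+$, replace $f$ by a function that vanishes for $y\le0$, is non-decreasing on $[0,\frac12]$, and equals $f$ for $y\ge\frac12$. In the second stage use only $m\ge1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-prolong}}

\noindent{\sc The choices.}
By (S1) and (S2), after shrinking $B$ we may assume the following.
\begin{itemize}
\item The functions $t_1,t_2$ are bounded on $B$, and $\tau$ is bounded below by a positive constant.
\item $B$ is a union of open sets $B'\supset\partial_cS$ and $B''$, with $t_2>T$ on $B'$ and $c\ge c_0>0$ on $B'\cap B''$.
\item Each point of $(B_1\cap B_2)\setminus S$ either has $\tau>T+\eps$, or lies in $B'$ and has $c<0$.
\end{itemize}
To arrange this, take for $B'$ a small neighborhood of $\partial_cS$. Then take for $B''$ a thin neighborhood of the part of $S$ outside a smaller neighborhood of $\partial_cS$.

Choose $\Lambda>T+\eps+\sup|t_1|+\sup|t_2|$. Apply Proposition~\ref{prop-chart} to a square $Q$ that contains the crosses and $[-5\Lambda,5\Lambda]^2$ in its interior, and regard $B\times Q$ as a subset of $M$. Next choose a compactly supported $\rho:B\to[0,1]$ equal to $1$ near $S$. Last, let $k$ be large and put $\delta=1/k$. Define a time-dependent Hamiltonian on $B\times\R^2$ by
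\[
E=\begin{cases}
\delta\,\rho(b)\,H^+(c/\delta,u_2),& b\in B',\\
\delta\,\rho(b)\,H(c/\delta,u_2),& b\in B''.
\end{cases}
\]
The two formulas agree on the overlap when $\delta<c_0$.

\medskip
\noindent{\sc The flow of $E$.}
Since $E$ does not depend on $u_1$, its flow preserves $\vartheta_1$. The fields $\sgrad\rho$ and $\sgrad u_2$ are translation invariant, hence bounded over $\supp\rho$. Also $\sgrad c=\partial_{u_2}-\partial_{u_1}$. Therefore
\[
\sgrad E=\rho\,H_y\,(\partial_{u_2}-\partial_{u_1})+O(\delta),
\]
with $H^+$ in place of $H$ over $B'$. So $b$ and $u_1+u_2$ change by $O(\delta)$ under the flow. On trajectories starting in $K_1$ we have $|u_2|\le3\Lambda$, so they remain in the interior of $B\times Q$. In the interior of $\{\rho=1\}$, the pair $(y,w)=(c/\delta,u_2)$ follows the planar flow of Lemma~\ref{lem-waves} exactly.

Apply this flow to the first sheet only. That is, let $j_\lambda$, $0\le\lambda\le1$, be the composition of $j$ with the time-$\lambda$ flow near the part of $\hK$ corresponding to $K_1$, and let $j_\lambda=j$ near the rest of $\hK$. These are symplectic immersions of a neighborhood of $\hK$. By (S1) and $(*)$, the only multiple points of $j_\lambda|_{\hK}$ are the intersections of the moved $K_1$ with $K_2$.

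\medskip
\noindent{\sc The slices remain embedded.}
Suppose that a point $(b^0,u_1^0,0)\in K_1$ is carried to $(b,0,u_2)\in K_2$. The two points have times $t=t_1(b^0)+u_1^0$ and $t'=t_2(b)+u_2$. Since $b=b^0+O(\delta)$ and $u_2=u_1^0+O(\delta)$,
\begin{equation}\label{eq-gap}
t'-t=\tau(b)+O(\delta).
\end{equation}
This is positive for large $k$. Hence each $j_\lambda$ embeds the slice $t=-\eps$ of $\hK$. The resulting Lagrangian isotopy is exact: it is generated by $E$ on the first sheet and by zero elsewhere. Put
\[
\psi_t(x)=j_1(-t\,d\vartheta_x),\qquad t\in J_0 .
\]
We have shown that $\psi_{-\eps}(L)$ is Hamiltonian isotopic to $L^\eps$.

\medskip
\noindent{\sc The new double points.}
We claim that, for large $k$, the function $c$ takes values in $\delta\Z$ on the moved first sheet near each double point $(b,0,u_2)$ of $j_1|_{\hK}$.

Consider any sequence of such points with $k\to\infty$. By (S1), $b\in\supp\rho$. Pass to a subsequence with $b\to b_\infty\in B_1\cap B_2$. Since $t,t'\in J_0$, equation \eqref{eq-gap} gives $\tau(b_\infty)\le T+\eps$. If $b_\infty\notin S$, then $b_\infty\in B'$ and $c(b_\infty)<0$. In that case $E$ vanishes over a neighborhood of $b_\infty$. So $u_2=0$ and $t'=t_2(b)>T$, which is impossible.

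Thus $b_\infty\in S$. For large $k$ the whole trajectory then lies over the interior of $\{\rho=1\}$, and over a single one of the sets $B'$, $B''$. Accordingly, $(c/\delta,u_2)$ lies on $\Gamma^+$ or on $\Gamma$, at the double point and at all nearby points of the moved sheet. The condition $t_2(b)+u_2\in J_0$ gives $|u_2|<\Lambda$, and over $B'$ it also gives $u_2<0$. Lemma~\ref{lem-waves}(ii) now proves the claim.

\medskip
\noindent{\sc The autonomous Hamiltonian.}
Near each point of the compact set $j_1(\hK)$ there is a smooth $\R/\delta\Z$-valued function on $M$ whose composition with $j_1$ equals $\vartheta$ modulo $\delta$ on $\hK$. At a point with one preimage, take $\vartheta\circ j_1^{-1}$. At a double point, take $\vartheta_2$. On the second sheet it equals $\vartheta$. On the moved first sheet $\vartheta=\vartheta_1=\vartheta_2-c$, which is congruent to $\vartheta_2$ by the claim.

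These local functions agree on $j_1(\hK)$, so they are close to one another near it and can be averaged with a partition of unity. We obtain a function $\widehat\Theta$ with values in $\R/\delta\Z$, defined on a neighborhood of $j_1(\hK)$, such that $\widehat\Theta\circ\psi_t=\vartheta$ modulo $\delta$ for all $t\in J_0$. Hence
\[
\psi_t^*\bigl(i_{\sgrad\widehat\Theta}\,\omega\bigr)=-d\vartheta=\psi_t^*\bigl(i_{\partial_t\psi_t}\,\omega\bigr).
\]
Since $\psi_t(L)$ is Lagrangian, $\sgrad\widehat\Theta-\partial_t\psi_t$ is tangent to it. As $L$ is closed, the flow of $\widehat\Theta$ is defined on $\psi_{-\eps}(L)$ for time $T+\eps$, and carries it through the submanifolds $\psi_t(L)$.

The function $k\widehat\Theta$ takes values in $\SP^1$ and represents $k[\theta]$ on $\psi_{-\eps}(L)$. Its flow is defined there for time $(T+\eps)/k$. By the Hamiltonian invariance of the lifetime,
\[
k\,\ell_{L^\eps}(k[\theta])\ge T+\eps .
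\]
This proves Proposition~\ref{prop-prolong}, and with it Theorems~\ref{thm-autonomous} and \ref{thm-main}. \qed

\begin{thebibliography}{EGM}

\bibitem[BEP]{BEP} L.~Buhovsky, M.~Entov, L.~Polterovich, \emph{Poisson brackets and symplectic invariants}, Selecta Math. (N.S.) 18 (2012), 89--157.

\bibitem[BO]{BO} L.~Buhovsky, E.~Opshtein, \emph{Some quantitative results in $C^0$ symplectic geometry}, Invent. Math. 205 (2016), 1--56.

\bibitem[EM]{EM} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, AMS, 2002.

\bibitem[EGM]{EGM} M.~Entov, Y.~Ganor, C.~Membrez, \emph{Lagrangian isotopies and symplectic function theory}, Comment. Math. Helv. 93 (2018), 829--882. Numbering refers to arXiv:1610.09631.

\bibitem[EP]{EP} M.~Entov, L.~Polterovich, \emph{Lagrangian tetragons and instabilities in Hamiltonian dynamics}, Nonlinearity 30 (2017), 13--34.

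\bibitem[Ga]{Ganor} Y.~Ganor, \emph{A homotopical viewpoint at the Poisson bracket invariants for tuples of sets}, arXiv:1806.06356.

\bibitem[Gr]{Gromov} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[P]{Polt} L.~Polterovich, \emph{Symplectic intersections and invariant measures}, arXiv:1309.6408.

\bibitem[STV]{STV} E.~Shelukhin, D.~Tonkonog, R.~Vianna, \emph{Geometry of symplectic flux and Lagrangian torus fibrations}, arXiv:1804.02044.

\end{thebibliography}

\end{document}
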